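# Optimal Generation of the Cells of a Hyperplane Arrangement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to generate a point in every cell of an arrangement of $n$ hyperplanes in $d$ dimensions, using $O(d)$ arithmetic operations per cell after a single sort. This is the time needed to write the points down. The dimension is part of the input, and the arrangement may be arbitrarily degenerate. The best previous output-sensitive bound charged $O(n)$ linear programs to each cell; our method solves none. It needs only polynomial space, can be made loopless, and also generates the vertices of any zonotope with $O(d^2)$ operations each.

&nbsp;

Many problems ask us to look at every cell into which space is cut by a family of hyperplanes. The cells might be the linear classifiers of a data set, the threshold functions of $k$ variables, or the candidate solutions of a low-rank quadratic program. Such arrangements tend to be highly degenerate, so the natural measure of an algorithm is its cost per cell. The present paper determines that cost.

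Edelsbrunner, O'Rourke, and Seidel [9] showed how to construct an arrangement in time that is optimal in the worst case, for fixed dimension. But a degenerate arrangement can have far fewer cells than the worst case. Avis and Fukuda [1] gave an output-sensitive method, reverse search, which solves $O(nd)$ linear programs per cell, and Sleumer [15] reduced that number to $O(n)$. Later algorithms by Rada and Černý [14] and by Balcan, Seiler, and Sharma [2] have other advantages, but essentially the same worst-case bound. The methods of [8, 10] for the vertices of a zonotope also rest on linear programming. Thus a wide gap has remained between the best algorithms and the obvious lower bound of $d$ steps per point.

Let $a_1,\dots,a_n$ be nonzero integer vectors in $\mathbf R^d$, no two of them proportional. A *cell* is a nonempty set of the form
$$\{x: s_h\,a_h\cdot x>0\ \text{ for }1\le h\le n\},$$
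where $s_1\ldots s_n$ is a vector of signs. Let $N$ be the number of cells. (Hyperplanes that miss the origin are treated in Section 8.) We will prove that deterministic algorithms can generate, in polynomial space and without repetition,

1. an interior point of every cell, in $O(n\log n+dN)$ steps;
2. the sign vector of every cell, in $O(dn^2+(n+d)N)$ steps;
3. the $N$ vertices of the zonotope $[-a_1,a_1]+\cdots+[-a_n,a_n]$, in $O(n\log n+d^2N)$ steps.

A step is an arithmetic operation, a comparison, or a memory access. All numbers that arise are rationals whose length is polynomial in $d$ and the length of the largest input coordinate.

Three known ingredients are involved. The first is deletion and restriction, which has long been used to count cells; see [5] for a recent implementation. The second is that cells are equinumerous with the sets that contain no broken circuit [17, 18]. The third is Beck's theorem [3] on the lines spanned by points in the plane. Our main observation is that Beck's theorem allows each node of the recursion to charge its work to its *grandchildren*.

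Sections 1 and 2 discuss the planar case and introduce a tree of labels. Section 3 matches labels with cells, and Section 4 chooses the necessary constants. Section 5 solves a problem about points and lines, from which Section 6 obtains the main algorithm. Zonotopes are considered in Section 7. Section 8 deals with faces of all dimensions, looplessness, and affine hyperplanes, and Section 9 lists some open questions.

**1. The planar case.** Let's look first at $n$ lines through the origin of the plane. They make $2n$ sectors, and we can find a point in each without knowing which lines are neighbors.

Choose a point $z$ in general position. Each line has a *near* ray, which makes an acute angle with $z$, and a *far* ray. Give the label $()$ to the sector that contains $z$. Give the label $(h)$ to the sector that lies just beyond the near ray of line $h$, as we turn away from $z$. The remaining $n-1$ sectors lie between far rays. For $h>1$, give the label $(h,1)$ to the sector that we enter when we start at the far ray of line $h$ and turn toward the far ray of line 1.

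For example, if $a_1=(1,0)$, $a_2=(0,1)$, $a_3=(1,1)$, and $z=(1,3)$, the labels and sign vectors are
$$\begin{array}{cccccc}
()&(1)&(2)&(3)&(2,1)&(3,1)\\
{+}{+}{+}&{-}{+}{+}&{+}{-}{+}&{-}{+}{-}&{-}{-}{-}&{+}{-}{-}
\end{array}$$
Each sector is found by going to an intersection of lines and then stepping off it. We will do the same in higher dimensions.

**2. A tree of labels.** Let $B$ be a set of indices whose vectors are linearly independent, and let $\rho_B(a)$ be the component of $a$ orthogonal to those vectors. We call the vectors $\rho_B(a_h)$ *residuals*. The indices with nonzero residuals fall into *classes*, two indices being in the same class when their residuals are proportional. The smallest index of a class is its *leader*. If $h$ is adjoined to $B$, the indices whose residuals newly become zero are precisely those in the class of $h$.

Given a sequence $I=(i_1,\dots,i_k)$ with $i_1>\cdots>i_k$, let $F_j$ be the set of all $h$ such that $a_h$ lies in the span of $a_{i_1},\dots,a_{i_j}$. We call $I$ a *label* if
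$$i_j=\min F_j\qquad\text{for }1\le j\le k.$$
The vectors of a label are independent, because $i_j<\min F_{j-1}$ for $j>1$; hence $k\le d$. In matroid language, labels are the sets with no broken circuit.

The labels form a tree whose root is the empty sequence. Call a leader of $I$ *active* if it is smaller than every entry of $I$. Then the children of $I$ are the sequences $(I,p)$ in which $p$ is an active leader.

It is easy to traverse this tree slowly. If a node has $m$ active leaders, each child can project the residuals of the smaller ones and sort them into classes. But that involves about $m^2/2$ projections, and most of them may be wasted. In the planar case, for instance, we would spend order $n^2$ steps to discover that the root has only $n-1$ grandchildren.

Nor can we perturb the degeneracy away. If we put $m$ lines into each of $k$ mutually orthogonal planes, the product arrangement in $\mathbf R^{2k}$ has $(2m)^k$ cells. A generic perturbation has order $m^{2k-1}$ cells, for fixed $k$.

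**3. Every cell has one label.** Assume that $z$ is a vector such that
$$w\cdot z\ne0\quad\text{for every nonzero residual }w,\text{ with respect to every }B.\tag{1}$$
Let $I=(i_1,\dots,i_k)$ be a decreasing sequence with independent vectors, and let $u_j$ be the residual of $a_{i_j}$ with respect to $\{i_1,\dots,i_{j-1}\}$. Every vector $a$ can be written uniquely as
$$a=\rho_I(a)+\lambda_1(a)\,a_{i_1}+\cdots+\lambda_k(a)\,a_{i_k}.$$
If $w$ is the residual of $a_{i_j}$ with respect to the other $k-1$ entries of $I$, we have
$$\lambda_j(z)=(w\cdot z)/(w\cdot w)\ne0.\tag{2}$$

For a small number $\epsilon>0$, define
$$T_I(a)=\rho_I(a)-\sum_{j=1}^k\epsilon^{\,d+1-j}\lambda_j(a)\,u_j,\qquad x(I)=T_I(z).\tag{3}$$
The quantity $a_h\cdot x(I)$ is a polynomial in $\epsilon$. If $h\notin F_k$, its constant term is $\rho_I(a_h)\cdot z$, which is nonzero. If $h\in F_j\setminus F_{j-1}$, then $a_h$ is orthogonal to $\rho_I(z)$ and to $u_{j+1},\dots,u_k$, but not to $u_j$. So for small $\epsilon$ the point $x(I)$ lies in a cell, whose sign vector $s(I)$ is given by
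$$s_h(I)=\begin{cases}\operatorname{sign}\bigl(\rho_I(a_h)\cdot z\bigr),&\text{if }h\notin F_k;\\[2pt]
-\operatorname{sign}\lambda_j(z)\ \operatorname{sign}(a_h\cdot u_j),&\text{if }h\in F_j\setminus F_{j-1}.\end{cases}\tag{4}$$

We claim that *every cell has the sign vector $s(I)$ for exactly one label $I$.* Bijections between cells and such sets have been given by Jewell and Orlik [12] and, by means of optimal bases, by Gioan and Las Vergnas [11]. The version we need combines nearest points, which Lofano and Paolini [13] used in a related way, with the lexicographic perturbation of Charnes [6].

Let $s$ be the sign vector of a cell. For $\delta>0$, move its walls inward to get the nonempty polyhedron
$$P_\delta=\{x:\ s_h\,a_h\cdot x\ge\delta^h\ \text{ for }1\le h\le n\}.$$
Given any independent decreasing sequence $I$, let $y_\delta$ be the point nearest to $z$ that satisfies $s_i\,a_i\cdot y_\delta=\delta^i$ for all $i\in I$. Write $z-y_\delta=\sum_j\mu_ja_{i_j}$. We say that $I$ *fits* if $y_\delta\in P_\delta$ and $s_{i_j}\mu_j<0$ for all $j$.

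These are the optimality conditions for the point of $P_\delta$ nearest to $z$. Hence at least one $I$ fits, by Carathéodory's theorem for cones, and all sequences that fit yield the same point $y_\delta$.

Now take $\delta$ small enough for the following statements to hold for each of the finitely many $I$. As $\delta\to0$ we have $y_\delta\to\rho_I(z)$ and $\mu_j\to\lambda_j(z)$. By (2), the conditions on the $\mu_j$ say that $s_i=s_i(I)$ for $i\in I$. By (1), a constraint $h\notin F_k$ holds if and only if $s_h=s_h(I)$, and then it holds strictly.

It remains to consider $h\in F_j\setminus F_{j-1}$ with $h\ne i_j$. Here $a_h=c_1a_{i_1}+\cdots+c_ja_{i_j}$, where $c_j$ is nonzero and has the sign of $a_h\cdot u_j$. The slack in constraint $h$ is
$$s_h\bigl(c_1s_{i_1}\delta^{i_1}+\cdots+c_js_{i_j}\delta^{i_j}\bigr)-\delta^h .$$
The exponents are distinct, and the smallest is either $i_j$ or $h$. So the slack is nonzero, and it is positive if and only if $i_j<h$ and $s_h=s_{i_j}\operatorname{sign}c_j$.

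Thus $I$ fits if and only if $I$ is a label and $s=s(I)$. Moreover, when $I$ fits it is exactly the set of constraints that are tight at $y_\delta$. Therefore only one $I$ fits, and the claim is proved. In particular, the tree of labels has $N$ nodes.

**4. Choosing the constants.** Let $A\ge2$ be an integer that bounds the lengths of the $a_h$, and put
$$K=A^{2d+1},\qquad t=K^3+1,\qquad\epsilon=t^{-d-3}.$$
Let $z$, $z'$, $z''$ have the respective coordinates $t^i$, $t^{di}$, $t^{d^2i}$, for $0\le i<d$. All of this takes $O(dn)$ steps.

The Gram determinant $\Delta$ of an independent set $B$ is a positive integer, at most $A^{2d}$. By Cramer's rule, $\Delta\rho_B(a_h)$ is an integer vector; its length is at most $K$. Take $r\le3$ independent vectors of this kind, and form the $r\times r$ determinant of their inner products with the first $r$ of $z,z',z''$.

This determinant is a polynomial in $t$. Its coefficients are, up to sign, the $r\times r$ minors of the chosen vectors, since the exponents $i+dj+d^2l$ are distinct for $0\le i,j,l<d$. The coefficients are therefore integers of absolute value at most $K^3$, not all zero. Such a polynomial cannot vanish at $t=K^3+1$.

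The case $r=1$ proves (1), so we can represent each nonzero residual $w$ by the point
$$\phi(w)=\Bigl(\frac{w\cdot z'}{w\cdot z},\ \frac{w\cdot z''}{w\cdot z}\Bigr)$$
of the plane. The cases $r=2$ and $r=3$ show that this picture is faithful: *For each $B$, different classes have different abscissas, and three classes are collinear if and only if their residuals are linearly dependent.*

We must also check that $\epsilon$ is small enough. A nonzero residual $w$ has length between $1/K$ and $A$, and $|w\cdot z|\ge1/K$. Since $z$ has length less than $t^d$, equation (2) gives $K^{-2}\le|\lambda_j(z)|\le Kt^d$. Furthermore $|a_h\cdot u_j|$ is either zero or between $1/K$ and $K$.

Hence every nonzero coefficient of the polynomial $a_h\cdot x(I)$ has absolute value strictly between $1/t$ and $t^{d+1}$. Its lowest term determines its sign, because $t^{d+1}\epsilon/(1-\epsilon)\le1/t$.

**5. Points and lines.** Let $P$ be a set of $m$ points in the plane, with distinct abscissas. A *line of $P$* is a line that contains at least two of them. Let
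$$W=\sum_\ell\,(|\ell|-1),$$
summed over the lines of $P$, where $|\ell|$ is the number of points on $\ell$.

A list of $P$ is *tidy* if the points of each line appear in left-to-right order, up to cyclic shift and reversal. Given a tidy list, we can sort the points of any one line in $O(m)$ steps.

Our goal is the following fact. *From a tidy list we can find, in $O(1+m+W)$ steps, all lines of $P$, with the points of each line in left-to-right order and the lines through each point in order of slope.*

Two known results will be used.

- Given $q$ points, we can sort the others by slope around each of them in $O(q^2)$ steps altogether, by constructing the dual arrangement of lines. Collinear points are allowed [7, 9].
- Either some line contains more than $0.85m$ points of $P$, or $P$ has at least $m^2/9$ lines. This is Beck's theorem [3], with the constants of de Zeeuw [19, Theorem 2.1].

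Assume that $m\ge2$. Form $\lfloor m/2\rfloor$ disjoint pairs of points, and apply the linear-time majority vote algorithm [4] to the lines that they determine. It returns one of these lines, $\ell_0$. If any line contains more than $0.85m$ points, it is determined by all but fewer than $0.15m$ of the pairs. That is a majority, so the line must be $\ell_0$.

Let $S$ be the set of points on $\ell_0$, let $U=P\setminus S$, and let $\tau=|U|$. Sort $S$. If $\tau=0$ we are done. Otherwise we have
$$W\ge m\tau/9.\tag{5}$$
For if $|S|>0.85m$, each point of $U$ lies on at least $|S|$ lines, and $W\ge\frac12\sum|\ell|\ge\frac12|S|\,\tau$. If not, no line is that rich, and $W\ge m^2/9$. So we can afford $O(m\tau)$ steps.

Cut $S$ into $\lceil|S|/\tau\rceil$ blocks of at most $\tau$ points. Apply the quadratic algorithm to each block together with $U$, at a total cost of $O(m\tau)$. We now know the order of $U$ by slope around every point of $P$.

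Around a point of $U$, the order of $S$ by slope is its order along $\ell_0$, up to cyclic shift and reversal. One merge therefore sorts all of $P$ around that point in $O(m)$ steps.

The runs of equal slope in these lists identify all lines other than $\ell_0$, because such a line contains at most one point of $S$. We create a record for each line from the list of its leftmost point in $U$. At the same time we fill in a table, indexed by $U\times P$, that tells which record belongs to each pair; all other runs can then be linked to their records. We also insert $\ell_0$ into the lists of its own points.

Finally we sort $U$ by abscissa, merge it with $S$, and pass through $P$ from left to right, appending each point to the records of its lines. Each of these tasks takes $O(m\tau)$ steps.

**6. The general case.** At node $I$ we keep the point $x=x(I)$ and a tidy list $L$ of the active leaders. Leader $h$ carries the two vectors
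$$w_h=\rho_I(a_h),\qquad x_h=T_I(a_h),$$
and its position in the plane is $\phi(w_h)$. At the root we have $x=z$ and $w_h=x_h=a_h$, and we make the list tidy by sorting on abscissas. Then we call $\mathit{visit}(0,z,L)$, where the first parameter is the length of the label.

```
procedure visit(k, x, L);
  begin output x;
  find the lines of L, as in Section 5;
  for each p in L do
    begin u := w[p];  e := x[p] + ε^(d−k) u;  L' := empty;
    for each line through p, in order of slope, do
      begin h := the smallest index on this line;
      if h < p then
        begin c := (w[h]·u)/(u·u);
        append (h, w[h] − c u, x[h] − c e) to L'
        end
      end;
    visit(k+1, x − ((z·u)/(u·u)) e, L')
    end
  end.
```

Three things need to be verified.

First, $L'$ contains the right indices. By Section 4, two classes of $I$ merge at $(I,p)$ exactly when they are collinear with $p$. So the classes of $(I,p)$ correspond to lines through $p$. The leader of such a class is active at $(I,p)$ if and only if it is less than $p$. In that case it was already an active leader at $I$, and it is the smallest index on its line in $L$. Conversely, inactive leaders exceed $p$, so their absence from $L$ cannot affect this test.

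Second, the vectors are right. Let $I'=(I,p)$ and $c=(\rho_I(a)\cdot u)/(u\cdot u)=(a\cdot u)/(u\cdot u)$. In passing from $I$ to $I'$, the residual of $a$ decreases by $cu$, each $\lambda_j(a)$ decreases by $c\lambda_j(a_p)$, and the new coefficient $\lambda_{k+1}(a)$ is $c$. Hence (3) yields
$$T_{I'}(a)=T_I(a)-c\,\bigl(T_I(a_p)+\epsilon^{\,d-k}u\bigr),$$
as in the program. This is why we made (3) linear in $a$: All $k$ of the signs $\operatorname{sign}\lambda_j(z)$ may change from parent to child, yet one vector operation accounts for them.

Third, $L'$ is tidy. Consider a line of $L'$. The old residuals of its members, together with $u$, span a space of dimension three. By Section 4, the map $w\mapsto(w\cdot z,\,w\cdot z',\,w\cdot z'')$ is an isomorphism on that space. Factoring out $u$, we see that the slope of the line from $\phi(u)$ to $\phi(w_h)$ is an invertible linear fractional function of the new abscissa of $h$. Such functions preserve or reverse cyclic order.

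Now suppose that node $I$ has $m$ active leaders. Then it has $m$ children. Each line $\ell$ of $L$ contributes one entry to $L'$ for every point of $\ell$ except the smallest, so *the number of grandchildren of $I$ is exactly $W$.* We find the smallest index on each line just once. The work done at $I$, apart from the recursive calls, is therefore
$$O\bigl(d\,(1+\text{number of children}+\text{number of grandchildren})\bigr).\tag{6}$$
A node is a child at most once and a grandchild at most once. Summing (6) gives $O(dN)$, and our first result follows.

The recursion has at most $d+1$ levels, each of which uses $O(n^2+dn)$ words. Numbers do not grow out of control, because every stored vector is given directly by Cramer's rule and (3).

To get sign vectors, we accompany each of $x$, $w_h$, and $x_h$ by its $n$ inner products with $a_1,\dots,a_n$. These obey the same linear updates, at a cost of $O(n)$ per node, and they can be initialized in $O(dn^2)$ steps. This proves the second result.

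For example, the threshold functions of $k$ Boolean variables are the cells of an arrangement with $n=2^k$ and $d=k+1$. We obtain weights for all of them at an average cost of $O(k)$ steps per function.

**7. Zonotopes.** The vertices of the zonotope are the sums $\sum_h s_ha_h$, one for each cell. Every index contributes to such a sum, so we now keep *all* leaders of $I$ in the list $L$, although we descend only to the active ones. Each line through $p$ contributes its smallest index other than $p$ to $L'$. The proof of tidiness is unchanged.

Leader $h$ also carries the signed sum of its class,
$$g_h=\sum_{i\text{ in the class of }h}\operatorname{sign}(a_i\cdot w_h)\,a_i .$$
Let $g^{(j)}$ be the value that $g_{i_j}$ had when $i_j$ was chosen. According to (4), the vertex that belongs to $I$ is
$$\sum_{h\in L}\operatorname{sign}(w_h\cdot z)\,g_h\;+\;\sum_{j=1}^k\operatorname{sign}(a_{i_j}\cdot x)\,g^{(j)}.\tag{7}$$

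To update the sums, consider a line $\ell$ through $p$. The vectors $w_q/(w_q\cdot z)$ for $q\in\ell$ lie on a line in $\mathbf R^d$, in the same order as their images in the plane. When we project along $w_p$, those on one side of $p$ point one way and the rest point the opposite way.

So let $\theta_q=\operatorname{sign}(w_q\cdot z)$ if $q$ is to the right of $p$, and let $\theta_q=-\operatorname{sign}(w_q\cdot z)$ if $q$ is to the left. The merged class, with leader $h$, has the sum
$$\theta_h\sum_{q\in\ell,\ q\ne p}\theta_q\,g_q .$$
We compute the left-to-right partial sums of $\operatorname{sign}(w_q\cdot z)\,g_q$ once for each line that contains an active leader. Then each entry of each $L'$ costs $O(d)$ steps.

We can no longer charge all this work to descendants, but other labels will pay for it. The reason is that *if $h$ is any leader of a label $I$, the set $I\cup\{h\}$ in decreasing order is a label.* Indeed, adjoining $h$ to a prefix $(i_1,\dots,i_j)$ adds to $F_j$ only members of the class of $h$. So the minimum of the enlarged set is the smallest entry of the enlarged prefix. Three bounds follow.

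- The lists $L$ have total length at most $dN$, since each label arises as $I\cup\{h\}$ in at most $d$ ways.
- The numbers $W$ sum to at most $\binom d2N$. For $W$ counts pairs $(p,h)$ in which $h$ is the smallest index on a line and $p$ is another index on it. Then $h$ is a leader of the label $I\cup\{p\}$, so $I\cup\{p,h\}$ is a label.
- If we count only lines that contain an active leader, that sum is at most $dN$. For in this case $h$ must be the smallest entry of $I\cup\{p,h\}$.

By the first two bounds, all the lines are found in $O(d^2N)$ steps. By the first and third, the partial sums, the new lists, and formula (7) require $O(dN)$ operations on vectors, which is again $O(d^2N)$ steps. This proves the third result. In any fixed dimension, the running time after the initial sort is linear in the number of vertices.

**8. Further refinements.** We can generate a point in every *face* of the arrangement, of whatever dimension, at the same average cost of $O(d)$ steps. Each face is a cell of the arrangement induced on a unique intersection of hyperplanes.

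Every such intersection is described by exactly one increasing sequence $B=(j_1,\dots,j_k)$ in which each $j_l$ is a leader with respect to its predecessors. Namely, $j_l$ must be the smallest index whose hyperplane contains the intersection and whose vector is not yet spanned. These sequences form a tree. We traverse it with complete lists of leaders, as in Section 7 but without the sums $g_h$.

At each $B$ we run the procedure of Section 6 on the induced arrangement, starting with $x=\rho_B(z)$ and $w_h=x_h=\rho_B(a_h)$. Its list is already tidy. The constants of Section 4 remain valid, because residuals of these vectors are residuals of the original ones. The work of preparing the children of $B$ is $O(d(1+m+W))$, while the induced arrangement has at least $1+m+W$ cells. Hence its own faces pay for that work.

The procedure of Section 6 can also be made *loopless*, in the sense that only $O(d)$ steps intervene between any two consecutive points. We use an output queue, as in Uno [16], with $\mathit{visit}$ and its consumer running as coroutines.

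Any stretch of the computation consists of complete subtrees, together with work at the nodes that are on the stack at its beginning or its end. By (6), there are integers $\gamma=O(d)$ and $M=O(dn^2)$ such that a stretch with $j$ outputs takes at most $\gamma(j+M)$ steps. First fill a queue of capacity $M+1$, in $O(d^2n^2)$ steps. Then alternately let the consumer take one point and let the producer run for $\gamma$ steps, stopping early if the queue is full.

Suppose the consumer has taken $j$ points since it last found the queue full. Unless the producer has finished, it has meanwhile run for $\gamma j$ steps and supplied at least $j-M$ points. So at least $(M+1)-j+(j-M)=1$ point is waiting.

Finally, suppose the given hyperplanes do not all pass through the origin. Introduce a homogenizing coordinate $x_0$, and let $x_0=0$ be hyperplane number 1. We want the cells with $x_0>0$. Every label $I$ that omits 1 has the leaf $(I,1)$ as a child, and these pairs exhaust the tree. By (2) and (4), the two members of a pair lie on opposite sides of hyperplane 1. So we compute both points at node $I$, keep the one with $x_0>0$, and divide it by $x_0$. The average cost and the delay remain $O(d)$.

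**9. Conclusions.** The arithmetic cost of generating a point in every cell of a real arrangement is $\Theta(d)$ per cell, apart from one initial sort. Neither degeneracy nor the number of hyperplanes affects this bound. Our analysis depends on real geometry through (5). That inequality fails in the projective plane over a large finite field, where $m$ points have only $m$ lines and $W$ is about $m^{3/2}$.

Several questions remain. Our bound for zonotopes exceeds the size of the output by a factor of $d$, and we do not know if that factor can be removed. The constants of Section 4 were chosen for ease of proof; much shorter numbers would be desirable in practice. And our cells do not appear in a Gray order, since consecutive sign vectors may differ in many places. It would be interesting to know whether the sign vectors of every real arrangement can be generated in place, with a bounded amount of work for each.
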